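# Uniqueness of the discrete time relativistic Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suris found four symplectic maps that approximate the two basic flows of the relativistic Toda hierarchy and preserve its integrals. Under periodic boundary conditions these maps are two-valued. We prove that no single-valued rational map has these properties, and that for $N\ge5$ particles every two-valued discretization with these properties is an iterate of one of the four. No Lax pair, Lagrangian or locality is assumed. The bound on $N$ is sharp: for $N=4$ we construct a two-valued discretization of a third flow.

## 1. Introduction

In [1] Suris discretized Ruijsenaars' relativistic Toda lattice [2] by four symplectic maps which have the same integrals as the continuous flows. In the periodic case one step of each map requires one square root.

These maps are now understood as Bäcklund transformations. Such transformations have the spectrality property [3] and act as translations by a point of the spectral curve [4]. Those of the relativistic Toda lattice are classical limits of kernel functions [5], and they commute and have a pluri-Lagrangian structure [6]; see the review [7]. The classifications known to me, such as [8], start from a nearest-neighbour Lagrangian. They leave open whether the hierarchy contains other discretizations that are algebraically as simple as those of [1], or simpler.

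Here this question is answered for $N\ge5$ with no ansatz. The idea is to treat the total momentum as a parameter. A two-valued map then sweeps out a hyperelliptic curve in the Jacobian of each spectral curve, and symplecticity forces it to be a multiple of the spectral curve itself.

The closest geometric result is that of Naranjo and Pirola [11], who used degenerations to show that an isogeny from a Jacobian onto a very general hyperelliptic Jacobian of genus at least 4 is multiplication by an integer. It does not apply here, because Toda curves are special and the unknown curve may have any genus. We also use Manin's device [13] of applying Picard–Fuchs operators to a section.

Section 2 recalls the spectral curve, and Section 3 states the classification. Sections 4–6 prove it. Section 7 treats four particles.

## 2. The periodic lattice and its spectral curve

All variables are complex, indices are taken modulo $N$, and $g\ne0$ is fixed. As in [1], put

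$$d_k=e^{p_k},\qquad c_k=g^2e^{x_{k+1}-x_k+p_k},\qquad J_+=\sum(c_k+d_k),\qquad J_-=\sum\frac{c_k+d_k}{d_kd_{k+1}}.$$

The spectral problem $L\psi=zU\psi$ of [1] has the monodromy matrix

$$M(z)=\prod_{k=1}^N\begin{pmatrix}z-d_k&-zc_k\\1&0\end{pmatrix},$$

and the integrals of the hierarchy are the coefficients of $\operatorname{tr}M(z)$. Set

$$n=N-1,\qquad \varepsilon=g^{2N},\qquad X=\sum x_k,\qquad s=\exp\Big(\frac1N\sum p_k\Big),$$

$$P(z)=s^{-N}\operatorname{tr}M(sz)=z^N+\sum_{j=1}^nu_jz^j+(-1)^N. \tag{2.1}$$

Then $J_+=-su_n$ and $J_-=(-1)^{n}u_1/s$. The *scaling* $(c,d)\mapsto(tc,td)$ multiplies $s$ by $t$ and fixes $u$. The spectral curve

$$C_u:\quad w+\varepsilon z^N/w=P(z) \tag{2.2}$$

has genus $n$. With $y=2w-P$ we have $y^2=P^2-4\varepsilon z^N$. Writing $\partial_j=\partial/\partial u_j$, a basis of holomorphic differentials is

$$\omega_j=\frac{z^j}{y}\frac{dz}{z}=\partial_j\log w\,\frac{dz}{z},\qquad 1\le j\le n.$$

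There are four points $0_\pm,\infty_\pm$ over $z=0,\infty$. We label them so that $w=P(0)$ at $0_+$ and $w\sim z^N$ at $\infty_+$.

Let $sz_1,\dots,sz_n$ be the zeros of $M_{21}$, and let $s^Nw_i$ be the value of a diagonal entry of $M$ at $sz_i$. This defines a divisor $D=\sum(z_i,w_i)$ on $C_u$, with Abel coordinates $\vartheta_j=\sum_i\int^{(z_i,w_i)}\omega_j$. We use the known separation of variables in the following form.

**Theorem 1** ([9, 10]). *The map $(c,d,s)\mapsto(s,u,D)$ is birational, and $\log z_i,\log w_i$ are canonically conjugate. Consequently, for the appropriate choice of the diagonal entry,*

$$\sum dx_k\wedge dp_k=dX\wedge d\log s+\sum d\vartheta_j\wedge du_j. \tag{2.3}$$

## 3. Isospectral symplectic maps

Call an algebraic symplectic map $\Phi:(x,p)\mapsto(\tilde x,\tilde p)$ *isospectral* if it preserves $\operatorname{tr}M(z)$. It is *rational* if all $e^{\tilde x_k},e^{\tilde p_k}$ lie in the field $\mathbb C(e^x,e^p)$. It is *two-valued* if they lie in one quadratic extension of this field. Take $\tilde s=s$ and put

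$$\chi=e^{\tilde X-X},\qquad \nu=[\tilde D-D]\in\operatorname{Jac}C_u,\qquad \nu_j=\tilde\vartheta_j-\vartheta_j .$$

By (2.3), a map preserving $(s,u)$ is symplectic exactly when the form

$$\log\chi\;d\log s+\sum\nu_j\,du_j \tag{3.1}$$

is closed. In that case $\chi$ and $\nu$ depend only on $(s,u)$, and

$$s\,\partial_s\nu_j=\partial_j\log\chi. \tag{3.2}$$

The generic level set of $(s,u)$ is irreducible by Theorem 1. Hence, for a two-valued map, $\chi$ and $\nu$ are defined over an extension $\mathbb K'$ of $\mathbb K=\mathbb C(s,u)$ of degree at most two.

The map induced on the variables $(c,d)$ is translation by $\nu$. It commutes with the scaling exactly when $\nu$ is independent of $s$. We then call $\Phi$ *scale-invariant*. The flows of $J_\pm$ do not commute with the scaling, so their discretizations with small step are not scale-invariant.

Let $S_1,\dots,S_4$ be the maps (4.15), (4.22), (4.29), (4.36) of [1]. The first is defined through a periodic solution of $\mathfrak a_k=1+hd_k+hc_{k-1}/\mathfrak a_{k-1}$, and has $\chi=\prod\mathfrak a_k$. This recurrence is the Riccati form of the spectral problem. Therefore $\chi=w/z^N$ at a point $\mathfrak p=(z,w)\in C_u$ with $z=-1/(hs)$. Integrating (3.2) from $hs=0$ gives $\nu$. The other three recurrences are treated in the same way, with the following result.

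| map | flow | $z(\mathfrak p)$ | $\chi$ | $\nu$ |
|---|---|---|---|---|
| $S_1$ | $J_+$ | $-1/(hs)$ | $w/z^N$ | $[\infty_+-\mathfrak p]$ |
| $S_2$ | $J_-$ | $h/s$ | $(-1)^Nw$ | $[0_+-\mathfrak p]$ |
| $S_3$ | $J_+$ | $1/(hs)$ | $z^N/w$ | $[\mathfrak p-\infty_+]$ |
| $S_4$ | $J_-$ | $-h/s$ | $(-1)^N/w$ | $[\mathfrak p-0_+]$ |

Iterates are always taken with the same point $\mathfrak p$, so they are again two-valued.

**Theorem 2.** *A rational isospectral map is scale-invariant, and its $\nu$ is the class of a divisor supported at $0_\pm,\infty_\pm$. In particular, the flows of $J_\pm$ have no rational isospectral discretization.*

**Proof.** For fixed $u$, the map $s\mapsto\nu$ goes from $\mathbb P^1$ to an abelian variety, so it is constant. The rest is the usual Franchetta argument (compare [12]). The curve has rational points, so $\nu$ is represented by a divisor defined over $\mathbb C(u)$. Solving (2.2) for $u_1$ identifies the part $zw\neq0$ of the total space of the family with $(\mathbb C^*)^2\times\mathbb C^{n-1}$. Every divisor on this variety is principal. ∎

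Our main result is the following.

**Theorem 3.** *Let $N\ge5$, and let $\Phi$ be a two-valued isospectral map which is not scale-invariant. Then there are integers $m\ne0$ and $k$, and a constant $h_0\neq0$, such that in the variables $(c,d)$*

$$\Phi=\Psi\circ S_1^{\,m},$$

*where $S_1$ has the step $h=h_0\exp(k\sum p_j)$, and $\Psi$ is translation by a divisor supported at $0_\pm,\infty_\pm$.*

**Corollary.** *Let $N\ge5$. Let $\Phi_h$ be isospectral maps with components in a quadratic extension of $\mathbb C(e^x,e^p,h)$, and suppose that one branch is $\mathrm{id}+h\mathcal X+O(h^2)$. The following statements hold in the variables $(c,d)$.*

*a) If $\mathcal X$ does not commute with the scaling, then it is the vector field of $J_+$ or $J_-$, multiplied by $\mathrm{const}\cdot\exp(k\sum p_j)$ with $k\in\mathbb Z$.*

*b) If $\mathcal X$ is the vector field of $J_+$ or $J_-$, then $\Phi_h=S_i^{\,m}$ for some $i$ and some $m\ge1$, where $S_i$ has a constant step $h/m+O(h^2)$.*

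Throughout Sections 4–6 we assume $N\ge5$.

## 4. Spectral curves with large integrals

Put

$$\bar P(z)=\sum_{j=1}^nu_jz^j=u_nz\prod_{i=1}^{n-1}(z-t_i),\qquad \bar f(z)=z^{-N/2}\bar P(z).$$

A *monomial* is a function $c\,u_n^\beta\prod t_i^{\mu_i}$ with $c\ne0$ and rational exponents. It is *symmetric* if all $\mu_i$ are equal, that is, if it has the form $c\,u_1^au_n^b$. Asymptotic statements refer to $u=Rv$, $R\to\infty$, uniformly for $v$ in a small ball of generic vectors.

The roots $\tau_0,\dots,\tau_n$ of $P$ are asymptotic to $\mathrm{const}/u_1,\ t_1,\dots,t_{n-1},\ -u_n$. The quantity

$$\frac{|P(z)|^2}{|z|^N}=\prod_i\big|(z/\tau_i)^{1/2}-(\tau_i/z)^{1/2}\big|^2 \tag{4.1}$$

is large on circles of small fixed relative radius around the roots. Each such circle therefore encloses two branch points, and lifts to a cycle $\alpha_i$ on the sheet $w\sim P$.

Thus $C_u$ degenerates into two spheres joined at $N$ nodes. The $\alpha_i$ span a Lagrangian subspace $\mathcal A\subset H_1(C_u,\mathbb Q)$. By the Picard–Lefschetz formula, $\mathcal A$ is both the kernel and the image of $\mathcal N$, the logarithm of a unipotent power of the monodromy around $R=\infty$.

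For $\alpha\in\mathcal A$ define $\Lambda_\alpha(u)$, up to an additive constant, by

$$d\Lambda_\alpha=-\frac1{2\pi i}\sum_j\Big(\oint_\alpha\omega_j\Big)du_j .$$

Explicitly, $\Lambda_{\alpha_i}=\frac1{2\pi i}\oint_{\alpha_i}\log z\;d\log w=\log\tau_i+o(1)$. Hence

$$\Lambda_\alpha=\log(\text{monomial})+o(1), \tag{4.2}$$

and the exponents of the monomial identify $\mathcal A$ with $\mathbb Q^n$. We shall use two consequences. First, *$\Lambda_\alpha$ tends to a constant only if $\alpha=0$*. Second, the $\mathcal A$-periods of the forms $R\omega_j$ have an invertible limit, so these forms extend to a basis of dualizing differentials on the limit curve.

**Lemma 1.** *A nonzero symplectic subspace $V\subset H_1(C_u,\mathbb Q)$, invariant under the monodromy of the family (2.2), is the whole space.*

**Proof.** The kernel of $\mathcal N$ is isotropic, so $0\ne\mathcal NV\subset V\cap\mathcal A$. By (4.1), the cycles $\alpha_i$ persist as long as the ratios $\tau_i/\tau_j$ stay away from 1 and the largest of them is large.

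Any permutation of the roots can be carried out within this region. Indeed, the vectors $(\log|\tau_i|)$ with zero sum and large norm form a connected set. We may vary the moduli while the arguments are distinct, and vary the arguments while the moduli are distinct. The symmetric group acts irreducibly on $\mathcal A$, so $V\supset\mathcal A$. A symplectic subspace containing a Lagrangian subspace is the whole space. ∎

We also need a standard consequence of the theory of Néron models [14, Chapters 7 and 9].

**Extension property.** *Suppose that a family of curves is smooth or semistable over the generic point of a divisor. Then some multiple of any rational section of its Jacobian extends there to the generalized Jacobian. Hence, modulo rational multiples of periods, the Abel coordinates of the section with respect to a basis of dualizing differentials are holomorphic there.*

This applies at $R=\infty$, after a finite base change, with the basis $R\omega_j$. It also applies along every divisor in $u$-space with the basis $\omega_j$, because $y^2$ has a triple root only in codimension two.

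## 5. A quadratic identity

Let $\Phi$ be as in Theorem 3. Since $\nu$ depends on $s$, the field $\mathbb K'$ defines for generic $u$ an irreducible double cover $\Gamma_u$ of the $s$-line. Let $\sigma$ be its involution, and put

$$\varphi=\nu-\sigma\nu,\qquad F=\log(\chi/\sigma\chi),\qquad A=\cosh F\in\mathbb K .$$

The section $\nu+\sigma\nu$ is rational, hence independent of $s$. So $\varphi:\Gamma_u\to\operatorname{Jac}C_u$ is not constant, and by Lemma 1 it is surjective on rational first homology. Let $\varphi_j$ be its Abel coordinates, and let a prime denote $s\,\partial_s$. By (3.2),

$$\varphi_j'=\partial_jF,\qquad\text{that is,}\qquad \varphi^*\omega_j=\partial_jF\,\frac{ds}s. \tag{5.1}$$

**Lemma 2.** *$A$ is a polynomial in $u$, of some degree $\delta\ge1$, with coefficients rational in $s$.*

**Proof.** It suffices to show that $e^F$ has zeros and poles only over divisors $s=\mathrm{const}$.

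A zero or pole at a point $s=e(u)$ moving with $u$ would give a pole of some form (5.1). These forms are holomorphic on $\Gamma_u$.

A zero or pole over a divisor in $u$-space would give a pole of some $\partial_jF=\varphi_j'$ along that divisor. This contradicts the extension property.

Finally, $\delta\ge1$ because $\varphi$ is not constant. ∎

**Lemma 3.** *For generic $u$, consider a critical point of $s\mapsto A(s;u)$ in $\mathbb C^*$ at which $A\ne\pm1,\infty$. Its critical value is an algebraic function of a single critical value of $z^{-N/2}P(z)$.*

**Proof.** Put $\Pi=zP_z-\frac N2P$. Let $B(z)=\sum_{j=2}^{N-2}B_jz^j$ have constant coefficients, possibly all zero. Let $Q$ be a symmetric matrix, affine in $u$, with $\sum Q_{ij}z^{i+j}=\Pi B$. We write $Q(\xi)=\sum Q_{ij}\xi_i\xi_j$.

From $\partial_i\omega_j=-z^{i+j}Py^{-3}\,dz/z$ and $zyy_z=P\Pi+\frac N2y^2$ we get

$$\sum Q_{ij}\,\partial_i\omega_j+\sum\big(j-\tfrac N2\big)B_j\,\omega_j=d(B/y).$$

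Therefore the function $\mathcal L=\sum Q_{ij}\partial_i\varphi_j+\sum(j-\frac N2)B_j\varphi_j$ does not change when periods are added to $\varphi$. We claim that

$$F'\,\mathcal L=Q(\partial F). \tag{5.2}$$

Fix a generic $s$. The difference $G=F'\mathcal L-Q(\partial F)$ is invariant under $\sigma$, so it is a single-valued function of $u$. By Lemma 2 and the extension property, it is holomorphic in codimension one away from the branch locus of $\mathbb K'$. That locus has two kinds of components.

*A component moving with $s$.* Use a local parameter $\tau$ with $\tau^2=\log s-E(u)$. Modulo $\pi i$, the function $F$ is odd in $\tau$, say $F=b(u)\tau+O(\tau^3)$. By (5.1), modulo a half-period, $\varphi_j=\partial_jW$ with $W=\frac23b\tau^3+O(\tau^5)$. Hence

$$F'=\frac b{2\tau}+O(\tau),\qquad \mathcal L=\frac{b\,Q(\partial E)}{2\tau}+O(\tau),\qquad Q(\partial F)=\frac{b^2Q(\partial E)}{4\tau^2}+O(1).$$

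So $G$ is bounded.

*A fixed component.* Let $\tau^2$ be its local equation. The $\varphi_j$ are holomorphic in $\tau$. Thus $\mathcal L=O(1/\tau)$ and $\partial_jF=\varphi_j'=O(1)$. Since $F'$ is odd and holomorphic, $F'=O(\tau)$. Again $G$ is bounded.

By Hartogs' theorem $G$ is entire. At infinity, Lemma 2 gives $F'=O(1)$ and $\partial_jF=O(R^{-1})$. The extension property gives $\varphi_j=O(R^{-1})$ and $\partial_i\varphi_j=O(R^{-2})$. As $Q=O(R)$, we find $G=O(R^{-1})$ on an open set of complex lines through the origin. Hence $G=0$, which proves (5.2).

At a critical point as in the lemma, $F'=0$ and $\mathcal L$ is finite. So $Q(\partial A)=0$ for all admissible $Q$. The quadrics with $B=0$ cut out the rational normal curve $[z:z^2:\dots:z^n]$. The remaining ones cut out on it the roots of $\Pi$, and these lie in $\mathbb C^*$. Thus $\partial A$ is a multiple of $(z_c,\dots,z_c^n)$ with $\Pi(z_c)=0$.

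Now $\partial A$ is the gradient of the critical value of $A$, while $(z_c,\dots,z_c^n)$ is proportional to the gradient of the critical value $z_c^{-N/2}P(z_c)$. The two critical values are therefore algebraically dependent. ∎

## 6. Proof of the classification

### 6.1. Periods over circles

The zeros of $A$ and of $A^2-1$ in the $s$-plane are Puiseux series in $1/R$. The poles of $A$ do not depend on $u$.

Every circle used below lifts to a cycle $\gamma$ on $\Gamma_u$ which is fixed by a power of the monodromy around $R=\infty$. Hence $\alpha=\varphi_*\gamma$ lies in $\mathcal A$, and $\Lambda_\alpha$ can be computed from (5.1).

**(a) Circles $|s|=R^\theta$ with $\theta$ irrational.** On such a circle $A=K(u)s^k(1+o(1))$, where $K$ is a homogeneous polynomial. If $|A|\to\infty$, then $F=\pm\log2A+o(1)$, so $\Lambda_\alpha=\mp\log K+\mathrm{const}+o(1)$. By (4.2), $K$ is a monomial. It is symmetric because it is a polynomial in $u$. If $|A|$ does not tend to infinity, then $A$ tends to a constant and $\alpha=0$.

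**(b) Circles bounding a disc in $\mathbb C^*$.** Here $\Lambda_\alpha=\frac1{2\pi i}\oint_\gamma\log s\,dF+\mathrm{const}$. Suppose that $|A|\to\infty$ on the circle, that its relative radius is $\rho$, and that it encloses the zeros $e_1,\dots,e_k$ of $A$ and no poles. On the lift where $F=\log2A+O(A^{-2})$,

$$\Lambda_\alpha=\sum\log e_i+\mathrm{const}+O\big(\rho\max|A|^{-2}\big). \tag{6.1}$$

For $\theta\in\mathbb Q$ define the *initial form* $\tilde A\not\equiv0$ and the exponent $\kappa$ by

$$A(R^\theta s;Ru)=R^\kappa\big(\tilde A(s;u)+o(1)\big).$$

It is a polynomial in $u$. If $\theta\ne0$, it is a Laurent polynomial in $s$. If $\theta=0$, it is the part of $A$ of degree $\delta$ in $u$, and $\kappa=\delta$.

Suppose that $\kappa>0$. By (a), the extreme Laurent coefficients of $\tilde A$ at $s=0,\infty$ are symmetric monomials. By (6.1) and (4.2), all zeros of $\tilde A$ in $\mathbb C^*$ are monomials.

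**Lemma 4.** *Some initial form with $\kappa>0$ has a zero which is a non-symmetric monomial.*

**Proof.** A power of the monodromy of $\Gamma_u$ around $R=\infty$ is a product of Dehn twists along lifts of circles separating the clusters of branch points. These circles are of type (a), or of the form $|s/e-1|=R^{-\eta}$, where $e$ is a branch point and $\eta>0$ is irrational.

Since $\varphi_*$ is surjective and commutes with the monodromy, the images of these lifts span $\operatorname{Im}\mathcal N=\mathcal A$. One of them must therefore give a non-symmetric monomial in (4.2). It is not of type (a).

On a circle of the second kind, either $|A|\to\infty$, or $A$ has a finite limit which is the same at all points of the circle. In the latter case (b) gives $\alpha=0$. In the former case $\Lambda_\alpha=k\log e+\mathrm{const}+o(1)$ with an integer $k$.

So some $e$ is asymptotic to a non-symmetric monomial, and $|A|\to\infty$ on a small circle around it. Let $\theta$ be the degree of this monomial. It is a zero of the corresponding initial form, and $\kappa>0$ by the maximum principle. ∎

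### 6.2. The leading part of $A$

**Lemma 5.** *The part of $A$ of degree $\delta$ equals $c(s)\bar P(\zeta)^\delta$, where $\zeta=c_0s^q$ and $q$ is a nonzero integer.*

**Proof.** Take $\tilde A$ from Lemma 4. The critical values of $z^{-N/2}P$ are asymptotic to $\mathrm{const}\cdot u_1^{N/2}$, to $\mathrm{const}\cdot u_n^{N/2}$, and to the critical values of $\bar f$. Expand the algebraic functions of Lemma 3 at infinity and use homogeneity. We find that every nonzero critical value of $\tilde A$ has the form

$$\mathrm{const}\cdot r^\kappa,\qquad r=u_1,\ u_n,\ \text{or a critical value of }\bar f. \tag{6.2}$$

For $\theta=0$ we use this only at critical points away from the poles of $A$.

We work on a finite cover of the torus with coordinates $(u_n,t_1,\dots,t_{n-1})$, on which the zeros of $\tilde A$ are single-valued. When distinct zeros collide away from the poles, a nonzero critical value tends to 0. By (6.2), this can happen only on a diagonal $t_i=t_j$. There the vanishing critical value $r$ of $\bar f$ is of order $(t_i-t_j)^2$.

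*The case $\theta\ne0$ is impossible.* All zeros contain the same power of $u_n$, and two zeros with a nonconstant ratio collide along a hypersurface. So the exponent vectors $\mu$ of any two zeros differ by a multiple of some $\mathbf e_i-\mathbf e_j$, where the $\mathbf e_i$ are the unit vectors.

The set of these exponent vectors is invariant under permutations. Thus no permutation changes more than two entries of any $\mu$, which forces $\mu=(\lambda,\dots,\lambda)+\lambda_1\mathbf e_j$. Compare two such vectors with the same $j$, and use $n-1\ge3$. This shows that $\lambda$ and $\lambda_1$ are the same for all zeros. By Lemma 4, $\lambda_1\neq0$.

The zero set of $\tilde A$ therefore consists of hypersurfaces $t_j^p=c\,s^qu_1^au_n^b$. Here $p>0$, $q\ne0$, $a$, $b$ are fixed integers with no common divisor, and $c$ runs through a finite set. Two hypersurfaces with indices $i\ne j$ and constants $c_1,c_2$ meet where $(t_i/t_j)^p=c_1/c_2$. Hence $p=1$, and there is only one $c$. With $\zeta=c\,s^qu_1^au_n^b$ we obtain

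$$\tilde A=\mathrm{const}\cdot u_1^{a_1}u_n^{b_1}\zeta^{m_1}\bar f(\zeta)^k,$$

where $k\ge1$ and $a_1,b_1,m_1$ are rational.

Near $t_i=t_j$ the small critical value of $\tilde A$ is asymptotic to $\mathrm{const}\cdot u_1^{a_1}u_n^{b_1}t_i^{m_1}r^k$. The functions $u_1,u_n,t_i$ are independent on this diagonal, so (6.2) gives $a_1=b_1=m_1=0$.

The extreme terms of $\tilde A$ are now multiples of $(u_1\zeta^{1-N/2})^k$ and $(u_n\zeta^{N/2-1})^k$. Both are polynomial in $u$, so

$$0\le a\le\frac2{N-2},\qquad 0\le -b\le\frac2{N-2}. \tag{6.3}$$

For $N\ge5$ this forces $a=b=0$. Then the zeros have degree 0, contrary to $\theta\ne0$.

*The case $\theta=0$.* Now $\kappa=\delta$. Let $e=c\prod t_i^{\mu_i}$ be a non-symmetric zero. Choose $i,j$ such that $\mu_i\ne\mu_j$ and $e$ is not constant on the diagonal $t_i=t_j$. This is possible: if $\mu$ is a multiple of $\mathbf e_i-\mathbf e_j$, replace $j$ by a third index.

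Let $u_*$ be a generic point of this diagonal, and put $s_*=e(u_*)$. Let $k_*$ be the total multiplicity of the zeros that collide at $s_*$. They include $e$ and its image under $t_i\leftrightarrow t_j$. The ratio of two distinct colliding zeros is a nonzero power of $t_i/t_j$, so their distance has exact order $t_i-t_j$. Some critical value therefore has exact order $(t_i-t_j)^{k_*}$, and (6.2) gives $k_*=2\delta$.

Each colliding zero equals $s_*+O(|u-u_*|^{1/2})$. Consequently

$$\tilde A(s_*;u)=O(|u-u_*|^\delta).$$

A form of degree $\delta$ with a point $u_*$ of multiplicity $\delta$ is invariant under translation by $u_*$. For fixed generic $s_*$, such points fill the set $T=\{t_i=t_j,\ e=s_*\}$ of codimension two. Hence $\tilde A(s_*;\cdot)$ is a form in at most two linear functions. It is thus a product of linear factors, all vanishing on $T$.

We list the possible factors. A factor independent of $s_*$ divides the extreme Laurent coefficients, so it is $u_1$ or $u_n$. A factor coming from a symmetric zero is $u_1-\mathrm{const}\cdot u_n$.

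A factor coming from a non-symmetric zero, divided by $u_n$, is a symmetric polynomial of degree at most one in each $t_i$. It is divisible by an irreducible binomial with a non-symmetric exponent vector, and by all permutations of this binomial. Distinct binomials among these must involve disjoint sets of variables. Since $n-1\ge3$, each involves just one variable. So the factor is $\bar P(\zeta)$ for some $\zeta\in\mathbb C^*$.

In particular, $e$ is a constant times a power of $t_i$ or of $t_j$, and $T$ is an open part of $\{\bar P(\zeta)=\bar P_z(\zeta)=0\}$. Since $n\ge4$, the only factor in our list that vanishes on $T$ is $\bar P(\zeta)$. Thus $\tilde A=c(s)\bar P(\zeta)^\delta$, where $\zeta$ is a constant times a nonzero power of $s$. The power is an integer because $\tilde A$ is rational in $s$. ∎

### 6.3. Proof of Theorem 3

Put $\ell=\bar P(\zeta(s))$ and $\hat u=(u_2,\dots,u_n)$. Let $s_0(u)$ be a solution of $\zeta(s_0)=t_1$.

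*Step 1: $A$ depends on $u$ only through $\ell$.* By Lemma 5,

$$A=c(s)\Big(\ell^\delta+\sum_{k=1}^\delta A_k(s,\hat u)\,\ell^{\delta-k}\Big),\qquad \deg_{\hat u}A_k\le k-1.$$

Suppose that $\eta=\max_k(\deg A_k)/k$ is positive. Then $0<\eta<1$. Substitute $\log(s/s_0)=R^{\eta-1}\xi$. The function $R^{-\delta\eta}A$ tends to a polynomial of degree $\delta$ in $\xi$. Its roots are not all zero, and their sum is zero because $\deg A_1\le0$. So it has two distinct roots $\xi_1,\xi_2$, with multiplicities $k_1,k_2$.

Apply (6.1) to small fixed circles around $\xi_1$ and $\xi_2$. Divide the results by $k_1$ and $k_2$ and subtract. We obtain a class $\alpha\in\mathcal A$ with

$$\Lambda_\alpha=\mathrm{const}+R^{\eta-1}\big(\xi_1-\xi_2+o(1)\big).$$

This function tends to a constant without being constant, which contradicts Section 4.

*Step 2: determination of $F$.* Let $w(\zeta)$ be the large root of (2.2) at $z=\zeta(s)$. By Step 1, for large $\ell$ one branch of $F$ has an expansion

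$$F=\delta\log w(\zeta)+\psi_0(s)+\sum_{k\ge1}\psi_k(s)\,\ell^{-k},$$

where $\psi_1,\psi_2,\dots$ are rational. Compute $\Lambda_\alpha$ by (b) for a small fixed circle around $s_0$. The first term contributes $(\delta/q)\Lambda_{\alpha_1}$, and $\psi_0$ contributes nothing.

Therefore $\sum_{k\ge1}\operatorname{Res}_{s_0}\psi_k\ell^{-k}\,ds/s$ equals $\Lambda_\beta$ up to a constant, for some $\beta\in\mathcal A$. It tends to zero, so it vanishes identically. Its $k$-th term is homogeneous of degree $-k$ in $u$, so each term vanishes. But if $\psi_k\not\equiv0$, the $k$-th residue has a pole of order $2k-1$ along $t_1=t_2$. Hence $\psi_k=0$ for all $k\ge1$, and

$$\partial_jF=\delta\,\zeta^j/y(\zeta). \tag{6.4}$$

*Step 3: determination of $\nu$.* By (6.4), $\mathbb K'=\mathbb K(y(\zeta))$. So $\Gamma_u$ is the pull-back of $C_u$ under $z=c_0s^q$. Let $\mathfrak p:\Gamma_u\to C_u$ be the projection. Since $2\nu-\varphi$ is constant on $\Gamma_u$, formulas (5.1) and (6.4) give

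$$\nu^*\omega_j=-m\,\mathfrak p^*\omega_j,\qquad m=-\delta/(2q).$$

The projection is totally ramified over $0_+$, so it is surjective on integral first homology. Comparing periods shows that $m$ is an integer.

The class $\nu-m[\infty_+-\mathfrak p]$ is constant on $\Gamma_u$, so it is defined over $\mathbb C(u)$. By the proof of Theorem 2 it is supported at $0_\pm,\infty_\pm$. According to the table, $m[\infty_+-\mathfrak p]$ is the translation $S_1^m$ with the step $h=-s^{-q-1}/c_0$.

Finally, $\Phi$ does not depend on the choice of the $N$-th root $s$ of $\prod d_k$. Its branch locus $(\operatorname{tr}M(-1/h))^2=4\det M(-1/h)$ determines $h$. Hence $N$ divides $q+1$, and $h=h_0\exp(k\sum p_j)$ with an integer $k$. ∎

### 6.4. Proof of the Corollary

For small $h\ne0$ the map $\Phi_h$ is not scale-invariant. By Theorem 3, $\nu_h=m[\infty_+-\mathfrak p]+\nu_0$, where $z(\mathfrak p)=c_0s^q$.

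There are only countably many triples $(m,q,\nu_0)$, so one of them occurs for uncountably many $h$. For this triple the equality is an algebraic condition on $(h,c_0)$. It therefore holds for generic $h$, with an algebraic function $c_0(h)$.

As $h\to0$ we have $\nu_h\to0$. If $c_0$ had a finite nonzero limit, the limit of $\nu_h$ would depend on $s$. So $\mathfrak p$ tends to one of the points $\mathfrak q\in\{0_\pm,\infty_\pm\}$, and $\nu_h=m[\mathfrak q-\mathfrak p]$.

The hyperelliptic involution changes the sign of $[\mathfrak q-\mathfrak p]$, so we may assume that $\mathfrak q$ is $\infty_+$ or $0_+$. By the table, $\Phi_h=S_i^{|m|}$ for some $i$, with a step $h_0(h)\exp(k\sum p_j)$ that tends to zero. Comparing the terms of first order in $h$ gives both statements. ∎

## 7. Four particles

For $N=4$ the inequalities (6.3) have further integer solutions, and a further map does exist.

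**Theorem 4.** *For $N=4$, the flow of the integral $s^2u_2$, the coefficient of $z^2$ in $\operatorname{tr}M(z)$, has a two-valued isospectral discretization. This map is not of the form given in Theorem 3.*

**Proof.** Put

$$\eta=-\frac1{hs^2},\qquad a=\frac{u_1-\eta u_3}{\eta-\eta^{-1}},\qquad b=-u_3-a,\qquad \tau=u_2-\eta-\eta^{-1}-ab .$$

Comparing coefficients gives

$$P(z)-\tau z^2=(z^2-az+\eta)(z^2-bz+\eta^{-1}).$$

Let $z_1,z_2$ be the roots of the first factor, and let $\rho$ satisfy $\rho+\varepsilon/\rho=\tau$. Then the points $\mathfrak p_i=(z_i,w_i)$ with $w_i=\rho z_i^2$ lie on $C_u$.

Define $\Phi_h$ by applying $S_1$ twice, with the steps $-1/(sz_i)$ and the points $\mathfrak p_i$. The two steps commute. So the result is symmetric in $z_1,z_2$, and it is rational in $e^x,e^p,h$ and $s^2\rho$. None of these data involves the choice of the root $s$, and $s^2\rho$ satisfies a quadratic equation. Thus $\Phi_h$ is two-valued, and it preserves the integrals.

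The steps depend on the integrals, so symplecticity has to be checked. We have $\chi=\prod w_i/z_i^4$ and $\nu=\sum[\infty_+-\mathfrak p_i]$. Put

$$W(u,z)=-\int_{\infty_+}^{(z,w)}\log\frac{w}{z^4}\,\frac{dz}z .$$

The form (3.1) equals

$$d\sum_iW(u,z_i)+\sum_i\big(\log(s^2\rho)-2\log(sz_i)\big)\,d\log(sz_i).$$

It is closed because $s^2z_1z_2=-1/h$ is constant.

As $h\to0$, take the branch $\rho\sim\tau$. Then both points tend to $\infty_+$, where

$$\log(w/z^4)=u_3z^{-1}+\big(u_2-\tfrac12u_3^2\big)z^{-2}+\dots$$

Up to terms $O(h^2)$ we have $\sum z_i^{-1}=-u_3/\eta$ and $\sum z_i^{-2}=-2/\eta$, and the higher power sums are $O(h^2)$. Hence

$$\log\chi=2hs^2u_2+O(h^2),\qquad \sum\nu_j\,du_j=hs^2du_2+O(h^2).$$

So the form (3.1) is $h\,d(s^2u_2)+O(h^2)$, and $\Phi_h$ approximates the stated flow.

For fixed $s$, the branch locus $\tau^2=4\varepsilon$ consists of two irreducible quadrics in $u$. For the maps in Theorem 3 it consists of two hyperplanes. ∎

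## 8. Conclusion

For a periodic lattice of at least five particles, the four maps of [1] and their iterates are the only isospectral symplectic discretizations of $J_\pm$ that need at most one square root, and this square root cannot be avoided. Among the flows that do not commute with the scaling, only these two have such discretizations, up to a factor depending on the total momentum. With four particles a third flow has one.

Two problems are not settled here: the classification for $N\le4$, and that of scale-invariant two-valued maps. The latter cannot approximate the flows of $J_\pm$. The open-end lattice has no such rigidity, since the factorization scheme of [1] gives a rational map for every rational function of the Lax matrix.
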